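\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\wh}{\widehat}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sng}{{\rm sng}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Tr\'epreau's theorem for singular real analytic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a locally separating real analytic hypersurface in $\C^n$,
$n>1$, with arbitrary singularities, which contains no complex
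hypersurface. We prove that the points at which holomorphic functions
extend from neither side of $M$ form a complex analytic set of pure
codimension two, along which $M$ is not a topological manifold. In
particular, Tr\'epreau's theorem holds for every real analytic
hypersurface which is a topological manifold. We also give a necessary
and sufficient condition for one-sided extension at an arbitrary point.
\end{abstract}
\maketitle

\section{Introduction.}

A real hypersurface $M$ in $\C^n$, $n>1$, is {\em minimal} at $p\in M$
if it contains no germ at $p$ of a complex analytic hypersurface. For
$M$ of class $\mathcal C^2$, Tr\'epreau \cite{T} proved that $M$ is
minimal at $p$ if and only if all functions holomorphic on one of its two
sides extend holomorphically to a neighbourhood of $p$. By the jump
formula, every CR function then extends to the opposite side. Chirka
\cite{Ch}, building on the work of Shcherbina \cite{Sh}, proved the same
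for graphs of continuous functions.

At a singular point of a real analytic hypersurface this theorem can
fail. Chakrabarti and Shafikov \cite{CS1} observed that the cone
\begin{equation}\label{cone}
\left\{z\in\C^2:\ \Re\left(\tfrac12z_1^2+\tfrac13z_2^2\right)
+|z_1|^2-|z_2|^2=0\right\}
\end{equation}
is minimal, although $1/z_1$ is holomorphic on one of its sides and
$1/z_2$ on the other. For quadratic cones they proved that extension
fails exactly when there is {\em two-sided support}, that is, when the
closure of each side contains a complex hypersurface through the vertex.
Their proof rests on a classification of the cones, and they left
arbitrary real analytic singularities for further study. The sequel
\cite{CS2} gives sufficient conditions for the existence of
non-extendable CR functions on singular hypersurfaces, and \cite{SS}
gives an extension principle for hypersurfaces that can be sliced into
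closed curves. We know of no general extension theorem at points where
$M$ is not a graph.

In this paper we prove such a theorem. Our only assumption on the
singularities is that $M$ has two sides at each point, as in \cite{CS2}.

\begin{definition}
A closed real analytic subset $M$ of an open set $\Omega\subset\C^n$ is a
{\em locally separating hypersurface} if $\Omega\setminus M$ is the union
of two disjoint open sets $\Omega^\pm$, the {\em sides} of $M$, and every
point of $M$ has a basis of neighbourhoods $U$ for which $U\cap\Omega^+$
and $U\cap\Omega^-$ are non-empty and connected.
\end{definition}

By Alexander duality, a real analytic set which is a topological manifold
of dimension $2n-1$ near $p$ is locally separating near $p$. The cone
\eqref{cone} is locally separating, but is not a manifold.

Let $M^\pm$ be the set of points $q\in M$ which have a neighbourhood $U$
such that every function in $\cO(\Omega^\pm)$ extends holomorphically to
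$\Omega^\pm\cup U$. The {\em exceptional set} is the closed set
\[
E=M\setminus(M^+\cup M^-).
\]
We say that $\Omega^+$ {\em extends at} $p$ if $p\in M^+$ however small a
neighbourhood of $p$ is taken for $\Omega$, and similarly for $\Omega^-$.
Thus one of the sides extends at $p$ if and only if $p\notin E$ for all
small $\Omega$. We write $M^\reg$ and $M^\sng$ for the regular and the
singular part of $M$.

\begin{theorem}\label{main}
Let $M\subset\Omega\subset\C^n$, $n>1$, be a locally separating real
analytic hypersurface which is minimal at each of its points. Then $E$ is
either empty or a complex analytic subset of $\Omega$ of pure dimension
$n-2$, contained in $M^\sng$. Near every point of a dense open subset of
$E$, the hypersurface $M$ is homeomorphic to the product of $\C^{n-2}$
and the cone over a closed connected surface of positive genus.
\end{theorem}

\begin{corollary}\label{trep}
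Let $M$ be a real analytic set in $\C^n$, $n>1$, and let $p\in M$.

(a) If $M$ is a topological manifold of dimension $2n-1$ near $p$, then
one of its sides extends at $p$ if and only if $M$ is minimal at $p$.

(b) If $M$ is a locally separating hypersurface, minimal at $p$, and
$M^\sng$ contains no germ at $p$ of a complex analytic set of dimension
$n-2$, then one of its sides extends at $p$.
\end{corollary}

For $n\ge3$, part (b) covers all isolated singularities of minimal
locally separating hypersurfaces. It also covers every locally separating
$M$ without complex curves, and hence by \cite{DF} every compact one.

Theorem~\ref{main} is sharp. The product of \eqref{cone} with $\C^{n-2}$
has $E=\{0\}\times\C^{n-2}$, and the surface in question is a torus. Nor
can local separation be dropped. The minimal hypersurface
$\{(\Im z_1)^2=|z_2|^2\}\subset\C^2$ has one side which is disconnected
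and another on which $1/z_2$ is holomorphic, so its exceptional set is a
real line.

Theorem~\ref{main} leads to a criterion which is valid at every point,
minimal or not.

\begin{theorem}\label{crit}
Let $M$ be a locally separating real analytic hypersurface in $\C^n$,
$n>1$, and let $p\in M$. Then the following are equivalent.

(a) Neither side of $M$ extends at $p$.

(b) There are a neighbourhood $U$ of $p$ and holomorphic maps
$g^\pm:U\cap\Omega^\pm\to\C^n$ such that
$\sum_j(z_j-p_j)\,g^\pm_j(z)\equiv1$.
\end{theorem}

Condition (b) asks, on each side, for a complex hyperplane through $p$
which misses $z$ and depends holomorphically on $z$. It generalizes
two-sided support: if $\varphi=\sum(z_j-p_j)\varphi_j$ has no zeros on one
side, we can take $g_j=\varphi_j/\varphi$ there. We do not assert that (b)
implies the existence of supporting hypersurfaces.

For CR functions we obtain the following. Its last assertion concerns the
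boundary values on $M^\sng$, a question left open in \cite{CS1}.

\begin{corollary}\label{cr}
Suppose that $\Omega^+$ extends at $p$, as it does in the situations of
Corollary~\ref{trep} for a suitable choice of the sign. Then every CR
function $f$ on $M$ near $p$ extends to a function
$F\in\cO(U\cap\Omega^-)$, where $U$ is a neighbourhood of $p$. If $f$ is
continuous on $M$ and CR on $M^\reg$, then $F$ is continuous on
$U\cap\overline{\Omega^-}$ and $F=f$ on all of $M\cap U$.
\end{corollary}

The proofs for graphs use translations transversal to $M$, which are not
available here. Moreover, the envelopes of holomorphy of the sides may
have many sheets, and a point over $p$ need not lie on the sheet adjacent
to $M$. Our main tool, Lemma~\ref{tree}, deals with this. It shows that
if a certain Cousin problem is solvable, then the sheets of the two
envelopes form a tree, along which one can move to the correct sheet.

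We solve the Cousin problem in two situations. The first uses a vanishing
theorem of Andreotti and Grauert. The second uses the adjunction
inequality for Stein surfaces, whose application to envelopes of
holomorphy is due to Nemirovski \cite{N}; this is where the genus enters.
Singular strata of real codimension three need a separate argument. It
combines a form of the tube theorem with the successive removal of
harmonic terms, as in the smooth real analytic case \cite{BF,BT}.

Section~2 collects facts on real analytic hypersurfaces, and Section~3
proves Corollary~\ref{cr}. The tree lemma is proved in Section~4 and
applied in Section~5. In Section~6 we study real curves in $M$.
Theorem~\ref{main} and Corollary~\ref{trep} are proved in Section~7, and
Theorem~\ref{crit} in Section~8.

\section{Locally separating hypersurfaces.}

\subsection{Subanalytic sets}
We use the basic theory of subanalytic sets freely, including curve
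selection, \L ojasiewicz's inequality, Whitney stratifications and
triangulation; see \cite{BM}. We also need the following two results.

\medskip
\noindent (P) {\em Puiseux's theorem with parameters} \cite{P}. Let $B$
be a relatively compact subanalytic manifold and $f(b,t)$ a bounded
subanalytic function on $B\times(0,1)$. There are an integer $k$ and a
closed nowhere dense subanalytic set $B'\subset B$ such that $f(b,s^k)$,
$s>0$, extends real analytically to a neighbourhood of each point of
$(B\setminus B')\times\{0\}$.

\smallskip
\noindent (C) {\em Closedness} \cite{ARS}. The points at which a real
analytic set contains a complex analytic germ of a given dimension form a
closed set.

\begin{lemma}\label{wing}
Let $A$ be a relatively compact subanalytic subset of a real analytic
manifold, and let $x,t$ be real analytic functions on the manifold with
$t>0$ on $A$. For all but finitely many $x_0\in\R$ the following holds.
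If $b\in\overline A$, $t(b)=0$ and $x(b)=x_0$, then there are an integer
$k\ge1$ and a real analytic map $\gamma(\xi,s)$, defined near
$(x_0,0)\in\R^2$, such that
\[
\gamma(x_0,0)=b,\quad x\circ\gamma=\xi,\quad t\circ\gamma=s^k,
\quad \gamma(\xi,s)\in A\ \text{ for } s>0.
\]
\end{lemma}

\begin{proof}
By curve selection with parameters there is a subanalytic map which
assigns to $b\in\overline A\cap\{t=0\}$ and small $\tau>0$ a point of
$A\cap\{t=\tau\}$, tending to $b$ as $\tau\to0$. By (P) and induction on
the dimension, $\overline A\cap\{t=0\}$ is a finite union of subanalytic
manifolds $B$, near each point of which this map is real analytic in
$(b,\tau^{1/k})$. Discard the critical values of $x$ on these manifolds.
Restrict the map to a curve in $B$ through $b$ parametrized by $x$, and
take $x\circ\gamma$ as a new first variable.
\end{proof}

\subsection{Links}
Let $M$ be locally separating, and fix a Whitney stratification of
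$\Omega$ compatible with $M$. Near a point of a stratum $S\subset M$ of
real codimension $d$ in $\C^n$, the triple $(\Omega,\Omega^\pm,M)$ is
homeomorphic to the product of $S$ and the cone over a triple
$(S^{d-1},K^\pm,K)$. The set $K$ is the {\em link} of $S$.

\begin{lemma}\label{links}
The link is a pair of points if $d=2$, a circle if $d=3$, and a closed
connected surface if $d=4$.

Let $d\in\{3,4\}$, and let $L$ be a complex $2$-plane transversal to $S$
at $q$. Then near $q$ the set $M\cap L$ is a locally separating
hypersurface in $L$ with sides $\Omega^\pm\cap L$. Its intersection with
a small sphere centred at $q$ is homeomorphic to $S^2$ if $d=3$, and to
$K$ if $d=4$.
\end{lemma}

\begin{proof}
Local separation implies that $K^\pm$ are non-empty and connected. This
settles the case $d=2$. For $d=3,4$ the points of $K$ correspond to
strata of smaller codimension, so by induction $K$ is a closed manifold
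of dimension $d-2$. It is connected, because its complement in $S^{d-1}$
has two components.

By Thom's isotopy lemma, $(\Omega,\Omega^\pm)$ is homeomorphic near $q$
to $(L,\Omega^\pm\cap L)\times\R^{2n-4}$, so $M\cap L$ is locally
separating. If $d=4$, its intersection with a small sphere is the link.
If $d=3$, then $M\cap L$ is a triangulable topological $3$-manifold, and
the link of a point in such a manifold is a $2$-sphere.
\end{proof}

\section{CR functions: proof of Corollary~\ref{cr}.}

Orient $M^\reg$ as the boundary of $\Omega^+$. Following \cite{CS1,CS2},
we call $f\in L^1_{\rm loc}(M)$ a {\em CR function} if
$\int_{M^\reg}f\,\overline\partial\phi=0$ for all test forms $\phi$ of
bidegree $(n,n-2)$. The jump formula \cite[\S3.4]{CS2} states that in a
small ball $B$ centred at $p$ such a function is the difference of the
boundary values on $M^\reg$ of two functions
$F^\pm\in\cO(B\cap\Omega^\pm)$. Choose a neighbourhood $U$ of $p$ to
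which all of $\cO(B\cap\Omega^+)$ extends, with $U\cap\Omega^-$
connected. Then $F=F^+-F^-\in\cO(U\cap\Omega^-)$ is the required
extension.

Now let $f$ be bounded and continuous on $M\cap B$, and CR on $M^\reg$.
We first check that $f$ is CR on $M\cap B$. Let $\chi_\eps$ be cut-off
functions equal to $1$ near $M^\sng$, supported in its
$\eps$-neighbourhood, with $d\chi_\eps=O(1/\eps)$. Then
$\int f\,\overline\partial\phi=\int f\,d(\chi_\eps\phi)$. The part of the
subanalytic set $M$ within distance $\eps$ of $M^\sng$ has locally volume
$O(\eps)$. Hence the functionals $g\mapsto\int g\,d(\chi_\eps\phi)$ are
uniformly bounded on continuous functions. For smooth $g$ they equal
$-\int\chi_\eps\,dg\wedge\phi$ by Stokes' theorem, and so tend to $0$.
Therefore they tend to $0$ for $g=f$, and $f$ is CR.

The extension $F$ is continuous up to $M^\reg$, since its boundary value
there is continuous. It is also bounded. Indeed, if $|c|>\sup|f|$, then
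$1/(f-c)$ has an extension as well. By boundary uniqueness this extension
is the reciprocal of $F-c$, so $F$ omits the value $c$.

Let $q\in M^\sng\cap U$ and $\eps>0$. In a ball about $q$ in which
$|f-f(q)|<\eps$, put $u=\max(|F-f(q)|-\eps,0)$ on $\Omega^-$, and $u=0$
on $\Omega^+\cup M^\reg$. This function is bounded and plurisubharmonic
off $M^\sng$. The set $M^\sng$ is closed and has locally finite
$(2n-2)$-dimensional measure, hence zero Newtonian capacity. So $u$
extends to a plurisubharmonic function on the ball \cite{Le}.

Choose a real analytic arc $\gamma$ with $\gamma(0)=q$ and
$\gamma(t)\in\Omega^+$ for $t>0$, and complexify it. The subharmonic
function $u\circ\gamma$ vanishes on an interval ending at $0$. An
interval is not thin at its endpoint, so $u(q)=0$. By upper
semicontinuity, $\limsup_{z\to q}|F(z)-f(q)|\le\eps$. This proves the
corollary. \qed

\section{Envelopes of holomorphy and the tree lemma.}

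\subsection{Sections of envelopes}
For an open set $A\subset\C^m$ let $\wh A\supset A$ be its envelope of
holomorphy, formed component by component. It is a Stein Riemann domain
over $\C^m$. A {\em lift} of a map into $\C^m$ is a continuous map into
the Riemann domain lying over it, and a {\em section} is a lift of the
identity. Two lifts on a connected space which agree at one point
coincide. We shall use the following consequence of the embedding theorem
for Stein manifolds.

\medskip
\noindent (H) If $A$ is open in a complex manifold $A'$ and the
restriction $\cO(A')\to\cO(A)$ is bijective, then every holomorphic map
from $A$ to a Stein manifold extends to $A'$.

\begin{lemma}\label{sections}
There are open sets $V^\pm\supset\Omega^\pm$ with
$V^+\cup V^-=\Omega\setminus E$, and sections
$\iota^\pm:V^\pm\to\wh{\Omega^\pm}$ extending the inclusions, with the
following property. If $q\in M$, and a section of $\wh{\Omega^\pm}$ over
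a neighbourhood of $q$ agrees with $\iota^\pm$ at points of $V^\pm$
arbitrarily close to $q$, then $q\in M^\pm$.
\end{lemma}

\begin{proof}
We treat the plus sign. By (H), for each $x\in M^+$ the inclusion
$\Omega^+\subset\wh{\Omega^+}$ extends to a section over
$\Omega^+\cup B(x,3r_x)$ for some ball $B(x,3r_x)\subset\Omega$. Put
$V^+=\Omega^+\cup\bigcup_xB(x,r_x)$. If two of the balls $B(x,r_x)$ meet,
the smaller one lies in the triple of the larger. The two sections agree
on its intersection with $\Omega^+$, hence on all of it. This defines
$\iota^+$. Note that $V^+\cap M=M^+$.

Let $\sigma$ be a section as in the statement, and suppose that
$q\notin M^+$. Then $|x-q|\ge3r_x$ for all $x\in M^+$, so the balls
$B(x,r_x)$ which come close to $q$ are small. Hence $\sigma=\iota^+$ at
points of $\Omega^+$ arbitrarily close to $q$. If $U$ is a small
neighbourhood of $q$ with $U\cap\Omega^+$ connected, then
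$\sigma=\iota^+$ on $U\cap\Omega^+$. Composition with $\sigma$ extends
all of $\cO(\Omega^+)$ to $U$, a contradiction.
\end{proof}

\subsection{The tree of sheets}

\begin{lemma}\label{tree}
Let $L$ be a complex affine subspace through $q\in M$, and let $X$ be an
open subset of $L$ contained in $\Omega\setminus E$. Put
$A^\pm=X\cap V^\pm$ and $W=A^+\cap A^-$. Suppose that

(i) $q$ has a basis of connected neighbourhoods $U$ in $L$ for which the
restriction $\cO(U)\to\cO(U\cap X)$ is bijective;

(ii) every $h\in\cO(W)$ is a difference $h^+-h^-$ with
$h^\pm\in\cO(A^\pm)$;

(iii) there is a path in $X\setminus M$ which tends to $q$.

\noindent Then $q\notin E$.
\end{lemma}

\begin{proof}
Envelopes of subsets of $L$ are taken over $L$. Let
$T=\wh{A^+}\sqcup\wh{A^-}$. By (H) the inclusions induce local
biholomorphisms $j_\pm:\wh W\to\wh{A^\pm}$ and $\tau:T\to\wh X$ over $L$.
By (ii) the sequence of modules over the polynomial ring
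\begin{equation}\label{MV}
0\longrightarrow\cO(\wh X)\stackrel{\tau^*}{\longrightarrow}\cO(T)
\xrightarrow{\ j_+^*-j_-^*\ }\cO(\wh W)\longrightarrow0
\end{equation}
is exact.

Fix $a\in L$. For a Stein Riemann domain $Z$ over $L$, let $Z_a$ be its
fibre over $a$. By Cartan's Theorem~B, the Koszul complex of the
coordinates of $z-a$ acting on $\cO(Z)$ has homology only in degree zero,
and this homology is the space $\C^{Z_a}$ of all functions on $Z_a$. The
long exact sequence associated with \eqref{MV} therefore reduces to
\begin{equation}\label{graph}
0\longrightarrow\C^{\wh X_a}\longrightarrow\C^{T_a}\longrightarrow
\C^{\wh W_a}\longrightarrow0 .
\end{equation}
Let $\mathcal G_a$ be the graph with vertices $T_a$ and edges $\wh W_a$,
where an edge $e$ joins $j_+(e)$ to $j_-(e)$. The map
$\C^{T_a}\to\C^{\wh W_a}$ is its coboundary operator. So \eqref{graph}
says that {\em $\mathcal G_a$ has no cycles, and $\tau$ induces a
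bijection from its set of components onto $\wh X_a$.}

Suppose that $s,s'$ are local sections of $T$ with $\tau s=\tau s'$. Then
$s(a)$ and $s'(a)$ are joined in $\mathcal G_a$ by a unique path without
repeated vertices. Extend its vertices and edges to local sections. They
form such a path for all nearby $a$, since equality and inequality of
sections are both open conditions. By uniqueness, the distance from
$s(a)$ to $s'(a)$ is locally constant, and the edges of the path depend
continuously on $a$.

For $a\in A^\pm$ write $a^\pm$ for the point $a$ regarded as a vertex in
$\wh{A^\pm}$. If both $a^+$ and $a^-$ are defined, they are joined by an
edge. By (i) and (H), the inclusion $X\subset\wh X$ extends to a section
$\sigma$ near $q$. Consider the germs at $q$ of sections $s$ of $T$ with
$\tau s=\sigma$. Such germs exist, because $T_q\to\wh X_q$ is onto. The
path in (iii) lies in one side, say in $\Omega^+$. Along this path, near
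$q$, the distance from $s(a)$ to $a^+$ is a constant $d(s)$. Choose $s$
for which $d(s)$ is smallest.

We claim that $s(a)$ equals $a^+$ or $a^-$ at points $a\in X$ arbitrarily
close to $q$. Otherwise choose $U$ as in (i), so small that $s$ is
defined on $U$ and this never happens in $U\cap X$. For $a\in U\cap X$
let $e(a)$ be the first edge of the path from $s(a)$ to $a^+$ or to
$a^-$. When both vertices are defined the two choices agree, because
$a^+$ and $a^-$ are adjacent and different from $s(a)$. So $e$ is a
section of $\wh W$ over $U\cap X$, and by (H) it extends to $U$. Its
other endpoint is a section $s'$ of $T$ over $U$ with $\tau s'=\sigma$
and $d(s')=d(s)-1$. This contradiction proves the claim.

Let $s$ take values in $\wh{A^\epsilon}$, where $\epsilon$ is a sign. By
(H), $\iota^\epsilon$ induces a map
$\wh{A^\epsilon}\to\wh{\Omega^\epsilon}$. Its composition with $s$ is a
section of $\wh{\Omega^\epsilon}$ over a neighbourhood of $q$ in $L$,
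which extends to a neighbourhood of $q$ in $\C^n$. By the claim and
Lemma~\ref{sections}, $q\in M^\epsilon$.
\end{proof}

\section{Maximum principle and spherical links.}

\begin{proposition}\label{max}
Let $\varphi$ be a real $\mathcal C^2$ function near $q\in E$, such that
$\varphi|_E$ has a local maximum at $q$. Then the complex Hessian of
$\varphi$ at $q$ has at most two positive eigenvalues.
\end{proposition}

\begin{proof}
Suppose it has three. Replacing $\varphi$ by its second order Taylor
polynomial minus $\eps|z-q|^2$, we may assume that $\varphi$ is a
polynomial. Then $D=\{\varphi>\varphi(q)\}$ misses $E$ near $q$. We use
two local theorems of Andreotti and Grauert
\cite[Th\'eor\`emes 9 and 10]{AG}. Since there are three positive
eigenvalues, $q$ has a basis of Stein neighbourhoods $Q$ with
$H^1(Q\cap D,\cO)=0$, and a basis of connected neighbourhoods $U$ with
$\cO(U)\to\cO(U\cap D)$ bijective. So (i) and (ii) of Lemma~\ref{tree}
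hold with $L=\C^n$ and $X=Q\cap D$. Curve selection in $D\setminus M$
gives (iii). Hence $q\notin E$, a contradiction.
\end{proof}

\begin{proposition}\label{sphere}
Let $L$ be a complex $2$-plane and $q$ an isolated point of $E\cap L$.
Suppose that near $q$ the set $M\cap L$ is a locally separating
hypersurface in $L$ with sides $\Omega^\pm\cap L$. Then its intersection
with a small sphere centred at $q$ is not homeomorphic to $S^2$.
\end{proposition}

\begin{proof}
Take coordinates $z_1,z_2$ on $L$ centred at $q$, and write
$dz=dz_1\wedge dz_2$. Let $X$ be a small bidisc with its centre removed,
and $B$ a much smaller ball centred at $q$. Suppose that
$\Sigma=M\cap\partial B$ is a $2$-sphere. Conditions (i) and (iii) of
Lemma~\ref{tree} hold, so it is enough to verify (ii).

The compact sets $K^\pm=\partial B\setminus V^\mp$ are disjoint, and
$K^\pm\subset\Omega^\pm\cup\Sigma$. Being subanalytic, $\Sigma$ is tame
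and has a bicollar in $\partial B$. Push it slightly in this bicollar,
into $\Omega^-$ near $K^+$ and into $\Omega^+$ near $K^-$. Then smooth
it, which is possible for tame surfaces in $3$-manifolds \cite{Mo}. We
obtain a smooth sphere $\Sigma'\subset\partial B$ which separates $K^+$
from $K^-$. In particular $\Sigma'\subset W$.

By the adjunction inequality \cite{LM,N}, a smoothly embedded $2$-sphere
in a Stein surface is either homologous to zero or has self-intersection
at most $-2$. The normal bundle of $\Sigma'$ is trivial, so $\Sigma'$ is
homologous to zero in $\wh W$. Therefore
\begin{equation}\label{periods}
\int_{\Sigma'}Ph\,dz=0\quad\text{for all }h\in\cO(W)
\text{ and all polynomials }P .
\end{equation}

Let $h\in\cO(W)$. Choose $\chi\in\mathcal C^\infty(X)$ equal to $1$ near
$X\setminus A^-$ and to $0$ near $X\setminus A^+$. Then
$\beta=h\,\overline\partial\chi$ is a smooth $\overline\partial$-closed
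form on $X$. Stokes' theorem on the two components of
$\partial B\setminus\Sigma'$ gives
\[
\int_{\partial B}P\beta\wedge dz=\pm\int_{\Sigma'}Ph\,dz=0 .
\]
The group $H^1(X,\cO)$ consists of Laurent series in which both exponents
are negative. For monomials $P$ the integrals on the left are, up to a
constant factor, the coefficients of the class of $\beta$. Hence
$\beta=\overline\partial u$ on $X$. The functions $h^+=(1-\chi)h+u$ and
$h^-=-\chi h+u$ give (ii). So $q\notin E$, a contradiction.
\end{proof}

\section{Real curves and the exceptional set.}

In this section $L$ is a complex $2$-plane. We work in an open subset of
$L$ in which $N=M\cap L$ is a locally separating hypersurface with sides
$\Omega^\pm\cap L$, and we assume that $N$ contains no germ of a complex
curve.

\begin{proposition}\label{curve}
If $C\subset N$ is a smooth real analytic arc, then $E\cap C$ is
countable.
\end{proposition}

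\subsection{Normalization}\label{normal}
Choose local holomorphic coordinates $(z,w)$ on $L$, $z=x+iy$, in which
$C=\{y=0,\ w=0\}$, and identify $C$ with an interval of $\R$. Write
$N=\{\rho=0\}$ with $\rho$ real analytic. A statement holds at
{\em generic} points if it holds outside a countable subset of $C$. We
shrink the coordinate bidisc around a generic point whenever convenient.

Since $N$ contains no complex curve, $\rho(z,0)\not\equiv0$. Near a
generic point $\rho(z,0)$ is therefore $y^m$ times a unit, for some
$m\ge1$. Thus there is $c>0$ such that
\begin{equation}\label{horn}
|\rho(z,w)|\ge c|y|^m\quad\text{when }|w|\le c|y|^m .
\end{equation}
In particular each half-disc $\Lambda^\pm=\{w=0,\ \pm y>0\}$ lies in one
side. Let $G$ be the side of $N$ which contains $\Lambda^+$. Let
$Z\supset G$ be the part of the corresponding envelope $\wh{\Omega^\pm}$
which lies over the coordinate bidisc. It is a Stein Riemann domain over
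$\C^2$.

Consider the subanalytic function
$\max\{|y|:(x+iy,w)\in N,\ |w|\le r\}$ of $(x,r)$. It tends to $0$ with
$r$. It does not vanish identically for small $r$ over any interval,
since otherwise $N$ would locally coincide with $\{y=0\}$. By (P), near a
generic point it equals $r^\alpha$ times a positive continuous function,
for some rational $\alpha>0$. We call $\alpha$ the {\em exponent} of the
coordinates. For some $c_0>0$ we have
\begin{equation}\label{exponent}
N\subset\{|y|\le c_0|w|^\alpha\}.
\end{equation}
Each of the regions $\Theta^\pm=\{\pm y>c_0|w|^\alpha\}$ lies in one
side, and $\Theta^+\subset G$.

For a set $H\subset L$ and $x\in C$, let $H_x\subset\R\times\C$ be the
set of limits of sequences $(v_j,\omega_j)$ such that
\[
(x_j+it_j^\alpha v_j,\ t_j\omega_j)\in H,\qquad x_j\to x,\quad t_j\to0^+.
\]
It is invariant under the dilations
$(v,\omega)\mapsto(t^\alpha v,t\omega)$, and it does not change when $H$
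is replaced by its closure. By the choice of $\alpha$, the set $N_x$ is
contained in $\{|v|\le c_0|\omega|^\alpha\}$ but not in $\{v=0\}$.

\subsection{Wings}
We apply Hironaka's theorem, in the form stated in \cite{At}, to the
function $\rho\cdot(y^2+|w|^2)$. It gives a proper real analytic map
$\pi$ from a manifold onto our neighbourhood, which is an isomorphism
over the complement of $N$. In suitable local coordinates both
$\rho\circ\pi$ and $(y^2+|w|^2)\circ\pi$ are monomials times units.

Let $x_0$ be a regular value of $x\circ\pi$ on every stratum of the
divisor $\pi^{-1}(N)$; this is a generic condition. Each point of the
compact fibre $\pi^{-1}(x_0,0)$ is then the centre of a coordinate box,
with coordinates $(x\circ\pi,u_1,u_2,u_3)$, in which the two monomials
involve only $u$. The components of the complement of the divisor in such
a box will be called {\em quadrants}. They are convex.

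A {\em wing} at $x_0$ is a germ of a map $\Gamma=\pi\circ\gamma$, where
$\gamma(x,s)$ is real analytic near $(x_0,0)$, such that the
$x$-coordinate of $\Gamma(x,s)$ is $x$, and
\[
\Gamma(x,0)=(x,0),\qquad \Gamma(x,s)\in G\ \text{ for } s>0.
\]
We extend the two components of $\Gamma$ holomorphically to complex
values $(\xi,s)$. By Lemma~\ref{wing}, applied to $\pi^{-1}(\Lambda^+)$
with $t=y\circ\pi$, at generic $x_0$ there is a wing of the form
$\Gamma_0(x,s)=(x+is^{k_0},0)$.

The next lemma is the form of the tube theorem that we need. It holds
however thin the part of $G$ which connects $\Gamma$ to $\Lambda^+$ may
be.

\begin{lemma}\label{strip}
Let $x_0$ be generic, let $\Gamma$ be a wing at $x_0$, and put
$\kappa=1/(3m)$. There is $\ell>0$ such that, for all small $s>0$, the
map $\xi\mapsto\Gamma(\xi,s)$ on the rectangle
\[
|\Re\xi-x_0|\le\ell,\qquad 0\le\Im\xi\le s^\kappa
\]
has a lift to $Z$ which agrees with the inclusion $G\subset Z$ on the top
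side.
\end{lemma}

\begin{proof}
Call two wings {\em linked} if they are joined by a $\mathcal C^\infty$
homotopy $H(x,s,\tau)$, $0\le\tau\le1$, defined for $x$ near $x_0$ and
small $s\ge0$, such that for some $\nu$
\begin{equation}\label{linked}
H(x,0,\tau)=(x,0),\qquad H\in G\ \text{ and }\
|\rho\circ H|\ge s^\nu\ \text{ for } s>0.
\end{equation}
This is an equivalence relation. We first show that all wings are linked.

Suppose that two wings are given by maps $(x,u(x,s))$ and $(x,u'(x,s))$
into the same quadrant. Join $u$ to $su$, then $su$ to $su'$, and then
$su'$ to $u'$ by straight segments. For $s>0$ these lie in the quadrant.
For $s=0$ they lie over $C$, because $(y^2+|w|^2)\circ\pi$ is a monomial
in $u$ times a unit. \L ojasiewicz's inequality gives the lower bound in
\eqref{linked} on each of the three pieces. So the two wings are linked.

Now cover $\pi^{-1}(x_0,0)$ by finitely many boxes, each relatively
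compact in a larger concentric box. Consider the quadrants of the smaller
boxes which lie over $G$. Call two of them adjacent if their intersection
has a limit point $b$ in $\pi^{-1}(x_0,0)$. In that case the
corresponding quadrants of the larger boxes contain a common quadrant of
a small box centred at $b$. The latter contains a wing of the form
$u=(\pm s,\pm s,\pm s)$.

Choose a neighbourhood $U$ of $(x_0,0)$ with $U\cap G$ connected, so
small that $\pi^{-1}(U)$ is covered by the smaller boxes and non-adjacent
quadrants are disjoint over $U$. The connected set $\pi^{-1}(U\cap G)$ is
covered by our quadrants and meets each of them. So any two quadrants are
joined by a chain of adjacent ones, and all wings are linked.

Let $H$ link $\Gamma_0$ to $\Gamma$, and take $\ell$ small. Choose a
smooth function $\chi$ with values in $[0,1]$, equal to $1$ near
$[x_0-\ell,x_0+\ell]$ and supported in $(x_0-2\ell,x_0+2\ell)$. For fixed
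$s$ put $\beta_\tau(x)=H(x,s,\tau\chi(x))$. Then $\beta_\tau-(x,0)=O(s)$
in every $\mathcal C^k$ norm. On the rectangle
$R=\{|\Re\xi-x_0|\le2\ell,\ 0\le\Im\xi\le s^\kappa\}$ define
\[
B_\tau(\xi)=\sum_{j=0}^k\frac{\beta_\tau^{(j)}(\Re\xi)}{j!}\,(i\Im\xi)^j .
\]
We have $\partial B_\tau/\partial\overline\xi=O(s^{\kappa k})$.
Subtracting the Cauchy transform of this function over $R$, we obtain
maps $\Phi_\tau=B_\tau+O(s^{\kappa k})$. They are holomorphic inside $R$
and jointly continuous in $(\xi,\tau)\in R\times[0,1]$.

On the bottom of $R$ we have $B_\tau=\beta_\tau$. On the lateral sides,
and on all of $R$ when $\tau=0$, we have $B_\tau=(\xi+is^{k_0},0)$. On
the top we have $B_\tau=(\xi,0)+O(s)$, and $s$ is much smaller than
$(s^\kappa)^m$. By \eqref{horn} and \eqref{linked}, all these points lie
in $G$ at distance at least $2s^\mu$ from $N$, where $\mu$ does not
depend on $k$. Fix $k$ with $\kappa k>\mu$. For small $s$ the sets
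$\Phi_0(R)$ and $\Phi_\tau(\partial R)$ then lie in $G$ at distance at
least $s^\mu$ from $N$.

By the continuity principle every $\Phi_\tau$ has a lift to $Z$ which
agrees with the inclusion on $\partial R$. By the maximum principle the
boundary distance of $Z$ is at least $s^\mu$ along this lift. Finally,
$\Phi_1=\Gamma(\cdot,s)+O(s^{\kappa k})$ where $|\Re\xi-x_0|\le\ell$. So
$\Gamma(\cdot,s)$ has a lift there as well.
\end{proof}

\subsection{A subharmonic minorant}

\begin{lemma}\label{minorant}
Let $x_0\in E\cap C$ be generic. There is a subharmonic function $\psi$
on the unit disc such that $\psi(0)\ge0$, and $\psi(\omega)\le v$
whenever $(v,\omega)\in G_{x_0}$, $0<|\omega|<1$ and $|v|\le2c_0$.
\end{lemma}

\begin{proof}
Take $x_0=0$. For small $r>0$ put $\eta=r^{\alpha/2}$. For $|\omega|<1$
let $d_r(\omega)$ be the largest $d\le2\eta$ such that the map
$z\mapsto(z,r\omega)$ has a lift to $Z$ on $\{|z-i\eta|<d\}$ which agrees
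with the inclusion at the centre. Since $Z$ is pseudoconvex, the function
\[
\psi_r=\eta^{-1}\log(\eta/d_r)
\]
is subharmonic. If $d_r\ge\eta-v\eta^2$, then $\psi_r\le v+o(1)$ as
$r\to0$. Since $\Theta^+\subset G$, we have $d_r\ge\eta-c_0\eta^2$, so
the functions $\psi_r$ are uniformly bounded above. Since $0\in E$,
Lemma~\ref{sections} gives $d_r(0)\le\eta$, that is, $\psi_r(0)\ge0$. Let
$\psi$ be the upper regularization of $\limsup\psi_r$ along a sequence
$r\to0$. It is subharmonic, and $\psi(0)\ge0$.

Let $(v_0,\omega_0)\in G_0$, with $0<|\omega_0|<1$ and $|v_0|\le2c_0$.
Apply Lemma~\ref{wing} to the set of all $(b,v,\omega,t)$ for which
$|v|<3c_0$, $|\omega|<1$, $t>0$ is small, and $\pi(b)$ is a point of $G$
of the form $(x+it^\alpha v,t\omega)$. Since $\pi$ is proper and $x_0$ is
generic, we obtain a wing
\[
\Gamma(\xi,s)=\bigl(\xi+is^{k\alpha}v(\xi,s),\ s^k\omega(\xi,s)\bigr),
\qquad v(0,0)=v_0,\quad\omega(0,0)=\omega_0 .
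\]
After replacing $s$ by a power, $k\alpha$ is an integer. Put
$s_0=r^{1/k}$. For complex $\sigma$ in a small fixed disc
$|\sigma-1|<\sigma_0$, and $\xi,r\to0$, we have
\begin{equation}\label{rescaled}
\Gamma(\xi,s_0\sigma)=\bigl(\xi+i\eta^2\sigma^{k\alpha}(v_0+o(1)),\
r\sigma^k(\omega_0+o(1))\bigr).
\end{equation}
This point lies in $\Theta^+$ when $\Im\xi>6c_0\eta^2$.

Put $\eta'=\eta-v_0\eta^2$. Let $d'_r(\sigma)$ be the largest $d\le2\eta$
such that $\Gamma(\cdot,s_0\sigma)$ has a lift on $\{|\xi-i\eta'|<d\}$
which agrees with the inclusion at the centre. The pull-back of $Z$ by
$\Gamma$ is pseudoconvex, so $\psi'_r=\eta^{-1}\log(\eta'/d'_r)$ is
subharmonic in $\sigma$. By the remark after \eqref{rescaled},
$\psi'_r\le7c_0$. For real $\sigma$, Lemma~\ref{strip} gives
$\psi'_r\le0$, because $\eta\le s_0^{1/2}$ is much smaller than
$s_0^\kappa$.

Fix $\eps>0$. By the two constants theorem there is $\sigma_1>0$,
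independent of $r$, such that $\psi'_r\le\eps$ for $|\sigma-1|<\sigma_1$.
Thus $\Gamma(\xi,s_0\sigma)$ has a lift on the bidisc
\[
|\xi-i\eta'|<\eta'-2\eps\eta^2,\qquad|\sigma-1|<\sigma_1 .
\]
We take $\sigma_1$ so small that $\sigma^k$ is injective and
$|\sigma^{k\alpha}v_0-v_0|<\eps$ on this disc.

Let $\omega$ lie in a small neighbourhood of $\omega_0$, depending only
on $\sigma_1$. For small $r$ the equation
$\sigma^k\omega(\xi,s_0\sigma)=\omega$ has a holomorphic solution
$\sigma(\xi)$ with $|\sigma(\xi)-1|<\sigma_1$. Then
$\Gamma(\xi,s_0\sigma(\xi))=(z(\xi),r\omega)$, and by \eqref{rescaled}
\[
|z(\xi)-\xi-iv_0\eta^2|\le2\eps\eta^2 .
\]
By Rouch\'e's theorem, $z(\xi)$ has a holomorphic inverse on the disc
$|z-i\eta|<\eta'-5\eps\eta^2$. Hence
$d_r(\omega)\ge\eta-(v_0+5\eps)\eta^2$. It follows that
$\psi(\omega_0)\le v_0+5\eps$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Proof of Proposition~\ref{curve}}
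Let $x_0\in E\cap C$ be generic, and let $\psi$ be as in
Lemma~\ref{minorant}. If $\Lambda^-\subset G$, then $\Theta^-\subset G$.
This gives $\psi\le-2c_0$ on the punctured disc, contradicting
$\psi(0)\ge0$. So $\Lambda^-$ lies in the other side $G'$. Every segment
in the $y$-direction from $\Theta^-$ to $\Theta^+$ therefore meets $N$,
and $N_{x_0}$ meets every line $\R\times\{\omega\}$.

Apply Lemma~\ref{minorant} also to $G'$, in the coordinates $(-z,w)$, and
call the resulting function $\tilde\psi$. Since
$N\subset\overline G\cap\overline{G'}$, we have
\[
\psi(\omega)\le v\le-\tilde\psi(\omega)\quad
\text{for }(v,\omega)\in N_{x_0},\ 0<|\omega|<1 .
\]
The subharmonic function $\psi+\tilde\psi$ is thus non-positive off $0$
and non-negative at $0$. So it vanishes identically. Hence $\psi$ is
harmonic, and over the unit disc $N_{x_0}$ is its graph. This graph is
homogeneous of degree $\alpha$ and is not contained in $\{v=0\}$. We
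conclude that $\alpha$ is an integer and that, for some $c(x_0)\in\C$,
\begin{equation}\label{harmonic}
N_{x_0}=\{v=\Im(c(x_0)\,\omega^\alpha)\}.
\end{equation}

Suppose now that $E\cap C$ is uncountable. Then it contains a non-empty
perfect set $P$, and every open interval which meets $P$ contains generic
points of $P$. Take such an interval on which the normalization of
\S\ref{normal} holds. The set of points at which \eqref{harmonic} holds
is subanalytic, and $c$ is a bounded subanalytic function on it. Hence
there is a smaller open interval, still meeting $P$, on which
\eqref{harmonic} holds everywhere and $c$ is real analytic. Near this
interval change the coordinates to
\[
z^*=z-c(z)w^\alpha,\qquad w^*=w .
\]
This leaves $C$ and $\Lambda^\pm$ unchanged. By \eqref{harmonic} we have
$\Im z^*=o(|w|^\alpha)$ on $N$, so the new exponent is greater than
$\alpha$.

Repeating the argument, we obtain integers $\alpha_1<\alpha_2<\cdots$,
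nested compact intervals $I_j$ whose interiors meet $P$, and coordinates
$(z_j,w)$ with exponent $\alpha_j$ near $I_j$. They satisfy
$z_{j+1}-z_j=O(w^{\alpha_j})$. Let $a\in\bigcap I_j$. The curve
$\{z_j=a\}$ is a graph $z=p_j(w)$, and the series $p_j$ converge formally
to a series $p(w)$. Each point of this curve is at distance
$O(|w|^{\alpha_j})$ from $N$, since $N$ separates $\Theta^+$ from
$\Theta^-$ in the $j$-th coordinates. Writing $\rho$ as a power series in
$z,w,\overline z,\overline w$, we therefore have the formal identity
\begin{equation}\label{formal}
\rho\bigl(p(w),w,\overline{p(w)},\overline w\bigr)=0 .
\end{equation}

The points $(z_0,w_0)$ for which
$\rho(\cdot,\cdot,\overline z_0,\overline w_0)\equiv0$ form a complex
analytic subset of $N$, which must be discrete. We may choose $I_1$ to
avoid it. Setting $\overline w=0$ in \eqref{formal}, we see that $p$ is a
root of the non-zero convergent series $\rho(z,w,a,0)$. So $p$ converges,
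and by \eqref{formal} its graph is a complex curve in $N$. This
contradiction proves the proposition. \qed

\section{Structure of the exceptional set: proof of Theorem~\ref{main}.}

The assertions are local on $E$, and we work in a small polydisc in
$\Omega$. There $M=\{\rho=0\}$, where $\rho(z,\overline w)$ converges for
$z$ and $w$ in the polydisc.

\subsection{Strata of codimension one and two}
By Tr\'epreau's theorem \cite{T}, $E\subset M^\sng$. Let $S\subset M$ be
a stratum of dimension $2n-2$. By Lemma~\ref{links} and (P), there is a
nowhere dense subanalytic subset of $S$ outside which $M$ is locally the
union of two $\mathcal C^1$ hypersurfaces with common boundary $S$. By
minimality we may also assume that, outside this subset, the tangent
space to $S$ is not complex. Let $q$ be one of the remaining points.

Suppose that the two hypersurfaces leave $S$ in different directions at
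$q$. Then $M$ is a Lipschitz graph near $q$. Chirka's theorem \cite{Ch}
states that a point of a continuous graph to which neither side extends
lies on a complex hypersurface contained in the graph. So $q\notin E$.

Suppose that they leave $S$ in the same direction. For suitable defining
functions $\rho_1,\rho_2$ of $S$, one side then contains
$\{\rho_1>-|\rho_2|\}$ near $q$. For every $K>0$ it therefore contains
$\{\rho_1+K\rho_2^2>0\}$ near $q$. Since
$\partial\rho_1\wedge\partial\rho_2\ne0$ at $q$, for large $K$ the Levi
form of the latter domain has a negative eigenvalue at $q$. Holomorphic
functions extend from such a domain to a neighbourhood of $q$, and
Lemma~\ref{sections} gives $q\notin E$.

Thus $E$ lies in a closed subanalytic set $E_1\subset M$ of dimension at
most $2n-3$.

\subsection{Strata of codimension three}
The set $\Delta=\{a:\rho(\cdot,\overline a)\equiv0\}$ is a complex
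analytic subset of $M$. By minimality its real dimension is at most
$2n-4$. Take a Whitney stratification compatible with $M$, $E_1$ and
$\Delta$, and let $S\subset E_1$ be a stratum of dimension $2n-3$. We
claim that $S$ does not meet $E$.

Suppose that $q\in S\cap E$. Near $q$ we have $E\subset S$. Let $H_qS$ be
the largest complex subspace of $T_qS$. The function $\dist(\cdot,S)^2$
vanishes on $E$ near $q$, and its complex Hessian at $q$ has
$n-\dim_\C H_qS$ positive eigenvalues. By Proposition~\ref{max},
$\dim_\C H_qS=n-2$. Hence a generic complex $2$-plane $L$ through $q$ is
transversal to $S$, and $C=S\cap L$ is a real analytic arc.

We can also arrange that $M\cap L$ contains no complex curve through $q$.
Any such curve lies in the Segre variety
$Q=\{z:\rho(z,\overline q)=0\}$, which is a complex hypersurface since
$q\notin\Delta$. By minimality $Q\cap M$ has real dimension at most
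$2n-3$. The pairs $(z,L)$ with $z\in Q\cap M\cap L\setminus\{q\}$ thus
form a set of dimension at most $2n-3+2(n-2)$. The planes $L$ depend on
$4(n-2)$ real parameters. So for generic $L$ the set $Q\cap M\cap L$ has
real dimension at most one, as required. By (C), $M\cap L$ then contains
no germ of a complex curve at any point near $q$.

By Lemma~\ref{links} and Proposition~\ref{curve}, the closed set
$E\cap L\subset C$ is countable near $q$. It therefore has isolated
points arbitrarily close to $q$. At such a point $L$ is still transversal
to $S$, so by Lemma~\ref{links} a small sphere cuts $M\cap L$ in a
$2$-sphere. This contradicts Proposition~\ref{sphere}.

Thus $E$ lies in a closed subanalytic set $E_2$ of dimension at most
$2n-4$.

\subsection{Analyticity}\label{analytic}
For $n=2$ we have shown that $E$ is discrete. Let $n\ge3$ and $q\in E$. A
generic complex $2$-plane through $q$ has $q$ as an isolated point of its
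intersection with $E_2$. So there are linear coordinates
$(z',z_{n-1},z_n)$ centred at $q$, and a polydisc $D'\times D''$, such
that the projection of $E\cap(D'\times D'')$ to $D'$ is proper, with
fibre $\{q\}$ over $0$. Almost all its fibres are finite. For $j=n-1,n$
let $F_j\subset D'\times\C$ be the image of $E\cap(D'\times D'')$ under
$z\mapsto(z',z_j)$.

The closed set $F_j$ is pseudoconcave, that is, its complement is locally
pseudoconvex. Otherwise, by \cite[\S4.1]{H}, some smooth function
$\varphi(z',z_j)$ whose complex Hessian has two positive eigenvalues
would have a strict local maximum on $F_j$. Let $z_l$ be the remaining
coordinate. For small $\eps>0$ the function $\varphi+\eps|z_l|^2$ would
then have a local maximum on $E$, contrary to Proposition~\ref{max}.

By the theorem of Hartogs, Oka and Nishino \cite[Ch.~4]{Ni}, a
pseudoconcave subset of $D'\times\C$ which is proper over $D'$, and has
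finite fibres over a non-pluripolar set, is a complex hypersurface. So
near $q$ the set $E$ is contained in
\[
A=\{z:\ (z',z_{n-1})\in F_{n-1},\ (z',z_n)\in F_n\},
\]
a complex analytic set of pure dimension $n-2$.

The set $E\cap A^\reg$ is open in $A^\reg$. If not, choose local
coordinates $(t,\zeta)\in\C^{n-2}\times\C^2$ with $A=\{\zeta=0\}$, and a
ball in $A\setminus E$ with centre $t_0$ whose boundary meets $E$. At a
point of contact the function $|t-t_0|^{-2}+|\zeta|^2$ contradicts
Proposition~\ref{max}.

Hence $E=A'\cup E'$, where $A'$ is a union of irreducible components of
$A$ and $E'=E\setminus A'\subset A^\sng$. Suppose that $E'$ is non-empty.
Stratify $A^\sng$ by complex manifolds, and take a point of $E'$ on a
stratum of the largest possible dimension. Near this point $E$ lies in
the stratum, which has codimension at least three. The squared distance
to the stratum contradicts Proposition~\ref{max}. So $E=A'$ is complex
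analytic of pure dimension $n-2$.

\subsection{The genus}
Take a Whitney stratification compatible with $M$ and $E$. The strata of
$E$ of dimension $2n-4$ form a dense open subset of $E$. A complex
$2$-plane transversal to such a stratum meets $E$ locally in one point.
By Lemma~\ref{links} the link of the stratum is a closed connected
surface in $S^3$, and by Proposition~\ref{sphere} it is not a sphere.
Theorem~\ref{main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{trep}]
Let $M$ be minimal at $p$. By (C) it is minimal near $p$, so
Theorem~\ref{main} applies to all small $\Omega$. In case (b) it gives
$p\notin E$ at once. In case (a) it gives $E=\varnothing$, because the
product of $\C^{n-2}$ and the cone over a surface of positive genus does
not have the local homology of a manifold. Conversely, if $M$ contains a
complex hypersurface $\{\varphi=0\}$ through $p$, then $1/\varphi$ is
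holomorphic on both sides near $p$ and does not extend.
\end{proof}

\section{The criterion for extension: proof of Theorem~\ref{crit}.}

If (b) holds, then the components of $g^+$ cannot all extend to $p$, and
neither can those of $g^-$. This proves (b)$\Rightarrow$(a).

Assume (a). If $M$ contains a complex hypersurface $\{\varphi=0\}$ through
$p$, we obtain $g^\pm$ from $\varphi$ as in the introduction. Otherwise
shrink $\Omega$ so that $M$ is minimal everywhere and $p\in E$. Let $Y$
be the polydisc of \S\ref{analytic}, centred at $p$; for $n=2$ take a
bidisc with $E\cap Y=\{p\}$. Every irreducible component of $E\cap Y$
contains $p$. There are $a,b\in\cO(Y)$ whose common zero set $A$ has pure
dimension $n-2$ and contains $E\cap Y$.

Put $X=Y\setminus E$, and use the notation of Lemma~\ref{tree} with
$L=\C^n$ and $q=p$. Since $Y$ is Stein, the envelopes $\wh{A^\pm}$ lie
over $Y$. If neither has a point over $p$, then the functions $z_j-p_j$
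have no common zero on either of them. Cartan's Theorem~B then gives (b),
with $U=Y$.

Suppose instead that $\wh{A^+}$, say, has a section over a neighbourhood
$U\subset Y$ of $p$. Conditions (i) and (iii) of Lemma~\ref{tree} hold.
We verify (ii), which will contradict $p\in E$. Let $h\in\cO(W)$, and let
$c\in H^1(X,\cO)$ be the class it defines with respect to the covering
$\{A^+,A^-\}$. We must show that $c=0$.

The set $Y\setminus A$ is covered by the Stein sets $\{a\ne0\}$ and
$\{b\ne0\}$, so on it $c$ is represented by a function $k$ holomorphic on
$\{ab\ne0\}$. Since $c$ vanishes on $A^+$, we can write $k=k_a-k_b$
there, with $k_a\in\cO(A^+\cap\{a\ne0\})$ and
$k_b\in\cO(A^+\cap\{b\ne0\})$. By a theorem of Grauert and Remmert
\cite[\S3.4]{JP}, the envelope of holomorphy of $A^+\cap\{a\ne0\}$ is
$\wh{A^+}\cap\{a\ne0\}$, and similarly for $b$. Hence $k_a$ and $k_b$
extend to these sets, and the identity $k=k_a-k_b$ persists. Composing
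with the section, we find that $c$ vanishes on $U\setminus A$.

Near a regular point of $E$ the class $c$ is given by a Laurent series in
the two normal coordinates, with both exponents negative and with
coefficients holomorphic on $E$. So the set of points of $E^\reg\cap Y$
near which $c$ vanishes is open and closed. It contains
$E\cap U\cap A^\reg$, and thus meets every component of $E^\reg\cap Y$.
Hence $c$ vanishes near every point of $E^\reg\cap Y$. Since holomorphic
functions extend across $E$, it follows that $c$ is the restriction of a
class in $H^1(Y\setminus E^\sng,\cO)$. The set $E^\sng$ has codimension
at least three, so by Scheja's theorem \cite{Sc} this group equals
$H^1(Y,\cO)=0$. Thus $c=0$, and Theorem~\ref{crit} is proved. \qed

\end{document}
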